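# Exact Berry Phases for Kähler Sigma-Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the non-Abelian Berry connection of $\mathcal N=(2,2)$ sigma-model quantum mechanics exactly, for every compact Kähler target and arbitrary masses associated to a Hamiltonian torus action. The connection is obtained by factorizing a matrix built from equivariant cohomology, and the factorization reduces to finite-dimensional linear algebra. The metric enters only through its Kähler class. For toric and flag manifolds we give a closed formula which sums all instanton corrections as walks on a graph. For $\mathbf{CP}^N$ we find a BPS monopole of charge $(N,2(N-1),\ldots,N)$, rather than the charge $(1,\ldots,1)$ proposed earlier.

## 1. Introduction

In 1977, Ward showed that self-dual gauge fields can be built by splitting a matrix-valued function of a complex variable $\zeta$ into two factors, one regular at the origin and one at infinity [1]. The same method produces BPS monopoles, the solutions of
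$$\mathcal F_{\mu\nu}=\epsilon_{\mu\nu\rho}\mathcal D_\rho\phi\,.\tag{1.1}$$
There are two difficulties. One must find a matrix that splits at every point of space, and then one must split it.

Monopoles also appear in quantum mechanics. If a Hamiltonian depends on parameters $\vec B$, and $P$ projects onto its ground states, then adiabatic evolution is parallel transport with the Berry connection $\nabla=P\,\partial/\partial\vec B$ [2,3]. In a basis of ground states we write $\nabla\psi_j=\sum_i\psi_iA_{ij}$. The gauge field in (1.1) is then $\mathcal A=iA$.

Sonner and Tong computed this connection for the supersymmetric $\mathbf{CP}^1$ sigma-model, with $\vec B$ a triplet of masses [4]. They found the charge one BPS monopole. The Higgs field is the projected moment map,
$$\phi=P\mu P\,.\tag{1.2}$$
They later showed that supersymmetry imposes (1.1) for any Kähler target, together with a generalization when there are several triplets [5]. These equations constrain the connection, but they do not say which solution occurs. As far as we know, it has been found only for $\mathbf{CP}^1$ and models built from it.

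In this paper we determine the solution for all compact targets. Let $M$ be a compact connected Kähler manifold of complex dimension $n$, with Kähler form $\omega$. Let a torus $T$ act by holomorphic isometries, with moment map $\mu:M\to\mathfrak t^*$. The masses are $\vec B\in\mathfrak t\otimes\mathbf R^3$, and we set $x=B_3$ and $w=B_1+iB_2$. Indices along $\mathfrak t$ are suppressed throughout.

The equivariant cohomology $H_T^*(M)$ is a free module over the polynomials in $\eta\in\mathfrak t_{\mathbf C}$. Choose a homogeneous basis $a_1,\ldots,a_b$. Let $D={\rm diag}(\deg a_j-n)$, and let $K(\eta)$ be the matrix of multiplication by the equivariant Kähler class $\Omega(\eta)=\omega+\mu(\eta)$. Define
$$G(\zeta)=\zeta^{D}\exp\left(\frac{K(\eta(\zeta))}{\zeta}\right),\qquad \eta(\zeta)=w+2\zeta x-\zeta^2\bar w\,.\tag{1.3}$$

Our main result is the following. *For every $\vec B$ there is a unique factorization*
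$$G=G_-G_+^{-1},\qquad G_+(0)=1\,,\tag{1.4}$$
*with $G_+$ holomorphic and invertible for $\zeta\neq\infty$, and $G_-$ holomorphic and invertible for $\zeta\neq0$, including $\infty$. Put $g=G_-(\infty)$. There is a global basis of ground states in which*
$$A_{\bar w}=0,\qquad A_w=g^{-1}\partial_wg,\qquad A_x=\phi=\tfrac12\,g^{-1}\partial_xg\,.\tag{1.5}$$
We also carry out the factorization, and find that $g$ is an elementary function of the masses.

In Section 2 we describe the answer for a class of targets that includes all toric and flag manifolds, where it takes a particularly simple form. Section 3 contains the proofs. There we also show that $D$ and $K$ are exactly the information that the Berry phase retains about $M$. In Section 4 we apply the result to a single triplet of masses, to $\mathbf{CP}^N$, and to targets whose Berry phases lie in exceptional groups.

Several earlier works are close to this one. Wong coupled the $\mathbf{CP}^1$ model to Nahm data and obtained all $SU(2)$ multi-monopoles as Berry connections [6]. Bullimore and Zhang [7], and Ferrari and Zhang [8], related the holomorphic data of Berry connections in three and two dimensions to equivariant cohomology theories of the target. The sphere of supercharges that we use is the quantum mechanical version of the one in [8]. Matrix factorization has also been used to construct tt* metrics from quantum cohomology [9]. Our contribution is to identify the patching matrix (1.3), to prove that it always splits, and to solve for the connection.

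## 2. Quantum Mechanics on a Graph

In this section we give a recipe for the Berry connection and evaluate it in closed form. The recipe is derived in Section 3.2.

### 2.1 Polynomials at the Vacua

Suppose that $T$ has isolated fixed points, and that the $n$ weights at each fixed point are pairwise non-proportional. These are the GKM manifolds [10]. Each weight direction at a fixed point $p$ is tangent to an invariant sphere, which joins $p$ to another fixed point $q$. The fixed points and spheres form a graph.

An oriented edge $\gamma:p\to q$ has a weight $\alpha_\gamma\in\mathfrak t^*$, measured at $p$, and an area $2\pi\ell_\gamma$. The reversed edge has the opposite weight, and
$$\mu_p-\mu_q=\ell_\gamma\alpha_\gamma\,.$$
Each edge sees a mass vector $\vec m_\gamma=\alpha_\gamma(\vec B)$, with components $x_\gamma,w_\gamma$ and length $m_\gamma$. Its direction has stereographic coordinate
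$$\zeta_\gamma=\frac{m_\gamma+x_\gamma}{\bar w_\gamma}\,.\tag{2.1}$$
We call $\vec B$ generic if no $w_\gamma$ vanishes and non-proportional weights give non-parallel mass vectors. The Berry connection is smooth everywhere, so it is determined by its generic values.

*For generic $\vec B$, a ground state is the same thing as a collection of polynomials $\chi_p(\zeta)$ of degree at most $n$, one for each vertex, such that*
$$\chi_p(\zeta_\gamma)=e^{-\ell_\gamma m_\gamma}\,\chi_q(\zeta_\gamma)\qquad\text{for every oriented edge }\gamma:p\to q\,.\tag{2.2}$$
*The values $\chi_p(0)$ may be chosen freely, and they determine the solution.*

Up to numerical factors, the coefficients of $\chi_p$ are the components of the wavefunction along $1,\omega,\ldots,\omega^n$ at the point $p$. For the complete graph, conditions of the form (2.2) were used by Braden, Cherkis and Quinones to solve Nahm's equations on a half-line [11]. The underlying reducible spectral curves were studied by Bielawski [12].

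Write $u^{\rm top}$ for the coefficient of $\zeta^n$ in a polynomial $u$, and define the matrix $X$ by $\chi_p^{\rm top}=\sum_qX_{pq}\chi_q(0)$. Let $\hat\psi_p$ be the ground state with $\chi_q(0)=\delta_{pq}e^{\mu_p(x)}$. In this basis the Berry connection is (1.5), with $g$ replaced by
$$\hat g_{pq}=e^{\mu_p(x)}\,X_{pq}\,e^{\mu_q(x)}\,.\tag{2.3}$$
The inner products are
$$\langle\hat\psi_p|\hat\psi_q\rangle=\hat g_{pq}\prod_{\gamma\ {\rm from}\ p}\left(-\frac{2\pi}{\bar w_\gamma}\right).\tag{2.4}$$

### 2.2 Summing the Instantons

We can solve (2.2) by Lagrange interpolation. At the vertex $p$, take as nodes $0$ and the $n$ distinct points $\zeta_\gamma$ of the outgoing edges. The interpolating polynomials are
$$u_p(\zeta)=\prod_{\gamma\ {\rm from}\ p}\left(1-\frac{\zeta}{\zeta_\gamma}\right),\qquad u_\gamma(\zeta)=\frac{\zeta}{\zeta_\gamma}\prod_{\substack{\gamma'\ {\rm from}\ p\\ \gamma'\neq\gamma}}\frac{\zeta-\zeta_{\gamma'}}{\zeta_\gamma-\zeta_{\gamma'}}\,.$$
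Setting $v_\gamma=\chi_p(\zeta_\gamma)$, we have $\chi_p=\chi_p(0)u_p+\sum_{\gamma\ {\rm from}\ p} v_\gamma u_\gamma$. The conditions (2.2) become
$$v_\gamma=e^{-\ell_\gamma m_\gamma}u_q(\zeta_\gamma)\,\chi_q(0)+\sum_{\gamma'}Y_{\gamma\gamma'}v_{\gamma'}\,,\qquad \gamma:p\to q\,,$$
where
$$Y_{\gamma\gamma'}=\begin{cases}e^{-\ell_\gamma m_\gamma}\,u_{\gamma'}(\zeta_\gamma)&\text{if $\gamma'$ starts where $\gamma$ ends,}\\ 0&\text{otherwise.}\end{cases}$$
The matrix $1-Y$ is invertible, since a null vector would give a non-zero solution with every $\chi_p(0)=0$. Therefore
$$X_{pq}=\delta_{pq}\,u_p^{\rm top}+\sum_{\gamma\ {\rm from}\ p}\ \sum_{\gamma'\ {\rm to}\ q}u_\gamma^{\rm top}\,\big[(1-Y)^{-1}\big]_{\gamma\gamma'}\,e^{-\ell_{\gamma'}m_{\gamma'}}\,u_q(\zeta_{\gamma'})\,.\tag{2.5}$$
Together with (2.3), this is the exact Berry connection.

The $\zeta_\gamma$ do not change when $\vec B$ is scaled up. Far enough along any generic ray, we may therefore expand $(1-Y)^{-1}$ as a convergent geometric series. Then $X_{pq}$ is a sum over all walks from $p$ to $q$. Each step costs $e^{-\ell_\gamma m_\gamma}$, the tunneling factor across the corresponding sphere. The prefactors depend only on the directions of the mass vectors.

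As a check, take $\mathbf{CP}^1$ with area $2\pi\ell$, so that $\ell$ is twice the particle mass of [4]. The graph has one edge, and $\mu=\pm\ell/2$ at its ends. With $B=|\vec B|$, we find $\det(1-Y)=1-e^{-2\ell B}$ and
$$\hat g=\frac1w\begin{pmatrix}(x-B\coth\ell B)\,e^{\ell x}&B/\sinh\ell B\\ -B/\sinh\ell B&(x+B\coth\ell B)\,e^{-\ell x}\end{pmatrix}.$$
The Higgs field has eigenvalues $\pm\frac12(\ell\coth\ell B-1/B)$, which is the BPS profile. The only walks go back and forth along the edge. Their first term was computed semi-classically in [13].

## 3. Supersymmetry and Equivariant Cohomology

We now return to a general target. States are complex differential forms on $M$, with the $L^2$ inner product [14]. Let $L=\omega\wedge$ and $\Lambda=L^\dagger$. Then $h=[L,\Lambda]$ is the form degree minus $n$, and these three operators generate an action of $SL(2,\mathbf C)$. Let $C$ act as $i^{p-q}$ on $(p,q)$-forms. The Kähler identities [15] give
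$$\delta\equiv[\Lambda,d]=Cd^\dagger C^{-1},\qquad[\Lambda,\delta]=0,\qquad[L,\delta]=d\,.$$

For $\xi\in\mathfrak t$, let $\iota(\xi)$ be contraction with the Killing vector, so that $d\mu(\xi)=\iota(\xi)\omega$. Let $\epsilon(\xi)=d\mu(\xi)\wedge$. We extend $\mu$, $\iota$ and $\epsilon$ complex-linearly in $\xi$. They obey
$$[L,\iota]=-\epsilon,\qquad[\Lambda,\epsilon]=-\iota,\qquad[L,\epsilon]=[\Lambda,\iota]=0\,.$$
Taking the commutator of the first Kähler identity with $\mu$ gives $C\epsilon(\xi)^\dagger C^{-1}=\iota(\bar\xi)$, and hence $C\iota(\xi)^\dagger C^{-1}=-\epsilon(\bar\xi)$.

The supercharges of the massive model are
$$Q=d-\epsilon(x)-\iota(w),\qquad \tilde Q=CQ^\dagger C^{-1}=\delta-\iota(x)+\epsilon(\bar w)\,,\tag{3.1}$$
together with their adjoints. The Hamiltonian $H=\frac12\{Q,Q^\dagger\}$ is elliptic. This is the model of [4], written with one triplet of masses for each generator of $T$.

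All ground states are $T$-invariant. Indeed, the Lie derivative is $\mathcal L_\xi=\{Q,\iota(\xi)\}$. If $\psi$ is a ground state, then $\mathcal L_\xi\psi$ is both a ground state and in the image of $Q$, so it vanishes. From now on we work with invariant forms.

#### A Sphere of Supercharges

Define
$$Q(\zeta)=Q+\zeta\tilde Q,\qquad U(\zeta)=e^{-\mu(x-\zeta\bar w)}e^{-\zeta\Lambda}\,.$$
The commutators above give
$$e^{-\zeta\Lambda}Q(\zeta)e^{\zeta\Lambda}=d-\epsilon(x-\zeta\bar w)-\iota(\eta(\zeta))\,.$$
The remaining factor in $U$ removes the $\epsilon$ term, so
$$U(\zeta)\,Q(\zeta)\,U(\zeta)^{-1}=d_{\eta(\zeta)},\qquad d_\eta\equiv d-\iota(\eta)\,.\tag{3.2}$$
This is the equivariant differential, which squares to zero on invariant forms. Hence $Q^2=\tilde Q^2=\{Q,\tilde Q\}=0$.

Split $Q=Q_1+Q_2$ into the parts that raise and lower $p-q$. Then $\tilde Q=i(Q_2^\dagger-Q_1^\dagger)$. Sorting the three relations by $p-q$ charge gives the superalgebra
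$$\{Q_a,Q_b\}=0,\qquad\{Q_a,Q_b^\dagger\}=\delta_{ab}H\,.$$
In particular $C$ commutes with $H$, and $\{Q(\zeta),Q(\zeta)^\dagger\}=2(1+|\zeta|^2)H$. By the Hodge theorem, the ground states map isomorphically onto the cohomology of $Q(\zeta)$ for every $\zeta$. The same holds at $\zeta=\infty$, where the supercharge is $\tilde Q$.

The $SU(2)_R$ symmetry acts on both the forms and the masses. Its generators are
$$J_+=L+w\cdot\partial_x-2x\cdot\partial_{\bar w},\qquad J_-=\Lambda-\bar w\cdot\partial_x+2x\cdot\partial_w,\qquad J_0=h+2w\cdot\partial_w-2\bar w\cdot\partial_{\bar w}\,.$$
One checks from (3.1) that $(Q,\tilde Q)$ is a doublet. The generators therefore commute with $H$ and $P$.

#### Equivariant Cohomology

We use two standard results. First, for a Hamiltonian action on a compact manifold, $H_T^*(M)$ is free over the polynomial ring, and setting $\eta=0$ gives $H^*(M)$ [16]. We represent the basis by real homogeneous $d_\eta$-closed forms $a_j(\eta)$, polynomial in $\eta$, where $\eta$ has degree two.

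It follows that, for each fixed $\eta\in\mathfrak t_{\mathbf C}$, the $a_j(\eta)$ are a basis for the cohomology of $d_\eta$. To see this, fix the coordinates of $\eta$ one at a time. Each step divides by a linear function that acts injectively on both the complex and its free cohomology. By the long exact sequence, this commutes with taking cohomology.

By (3.2), there are thus exactly $b$ ground states for all $\vec B$. The projector $P$ and the Green's operator of $H$ then depend smoothly on $\vec B$.

We will also need the pairing $\int_Ma_i\wedge a_j$. Its determinant is a homogeneous polynomial in $\eta$. It is non-zero at $\eta=0$ by Poincaré duality, so it is a non-zero constant.

The second result is localization [17]. If no weight of the normal bundle of the fixed set $M^T$ vanishes on $\eta$, restriction is an isomorphism from the cohomology of $d_\eta$ to $H^*(M^T)$. When the fixed points are isolated, with weights $\alpha$, a $d_\eta$-closed form $\beta$ with zero-form part $\beta_0$ satisfies
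$$\int_M\beta=\sum_p\beta_0(p)\prod_{\alpha\ {\rm at}\ p}\frac{2\pi}{\alpha(\eta)}\,.\tag{3.3}$$

### 3.1 The Exact Berry Connection

We first prove (1.4). For a ground state $\psi$, expand the cohomology class of $U(\zeta)\psi$ as
$$[U(\zeta)\psi]=\sum_ja_j(\eta(\zeta))\,\big(c(\zeta)\psi\big)_j\,.\tag{3.4}$$
For each finite $\zeta$, the map $c(\zeta)$ is an isomorphism from the ground states to $\mathbf C^b$. It is holomorphic in $\zeta$, as one sees by pairing (3.4) with the $a_i(\eta(\zeta))$.

We need a second description that works at $\zeta=\infty$. Let $W=e^Le^{-\Lambda}e^L$, which obeys $W\Lambda W^{-1}=-L$. In $SL(2,\mathbf C)$ there is the identity
$$\zeta^he^{L/\zeta}e^{-\zeta\Lambda}=e^{\Lambda/\zeta}W\,,$$
as may be checked with $2\times2$ matrices. We also have $\eta(\zeta)/\zeta-(x-\zeta\bar w)=x+w/\zeta$. Together, these give
$$\tilde U(\zeta)\equiv\zeta^h\,e^{\Omega(\eta(\zeta))/\zeta}\,U(\zeta)=e^{\mu(x+w/\zeta)}\,e^{\Lambda/\zeta}\,W\,.\tag{3.5}$$
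This is the key step: the right-hand side is holomorphic and invertible at infinity.

The form $\Omega(\eta)$ is $d_\eta$-closed, and $\zeta^hd_\eta\zeta^{-h}=\zeta\,d_{\eta/\zeta^2}$. So $\tilde U$ conjugates $\tilde Q+Q/\zeta$ into $d_{\tilde\eta}$, where
$$\tilde\eta=\eta(\zeta)/\zeta^2=-\bar w+2x/\zeta+w/\zeta^2\,.$$
By continuity this holds at $\zeta=\infty$ too. As before, the expansion
$$[\tilde U(\zeta)\psi]=\sum_ja_j(\tilde\eta)\,\big(\tilde c(\zeta)\psi\big)_j$$
defines isomorphisms $\tilde c(\zeta)$, holomorphic for all $\zeta\neq0$ including infinity.

In cohomology, multiplication by $e^{\Omega/\zeta}$ acts as $e^{K/\zeta}$. Homogeneity gives $\zeta^ha_j(\eta)=\zeta^{D_j}a_j(\eta/\zeta^2)$. The definition (3.5) therefore says that
$$\tilde c(\zeta)=G(\zeta)\,c(\zeta)\,.$$
Choose the basis $\psi_j$ of ground states in which $c(0)=1$. Then $G_+=c$ and $G_-=\tilde c$ give the factorization (1.4). It is unique by Liouville's theorem.

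Next we prove (1.5). Let $\tilde\psi_j$ be the basis in which $\tilde c(\infty)=1$, so that $\psi_j=\sum_i\tilde\psi_i\,g_{ij}$. By definition,
$$\psi_j=e^{\mu(x)}\big(a_j(w)+d_w\beta_j\big),\qquad\tilde\psi_j=W^{-1}e^{-\mu(x)}\big(a_j(-\bar w)+d_{-\bar w}\tilde\beta_j\big)\,.\tag{3.6}$$
Using the Green's operator, the forms $\beta_j$ and $\tilde\beta_j$ may be chosen to depend smoothly on $\vec B$.

Differentiating (3.6) shows that $\partial_{\bar w}\psi_j$ and $(\partial_x-\mu)\psi_j$ are $Q$-exact. Similarly, $\partial_w\tilde\psi_j$ and $(\partial_x+\mu)\tilde\psi_j$ are $\tilde Q$-exact. Exact states are annihilated by $P$, so
$$\nabla_{\bar w}\psi_j=(\nabla_x-\phi)\psi_j=0,\qquad\nabla_w\tilde\psi_j=(\nabla_x+\phi)\tilde\psi_j=0\,.\tag{3.7}$$
In the basis $\psi_j$, the first pair says that $A_{\bar w}=0$ and $A_x=\phi$. Substituting $\psi=\tilde\psi g$ and using the second pair gives $A_w=g^{-1}\partial_wg$ and $A_x+\phi=g^{-1}\partial_xg$. This proves (1.5).

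The Bogomolnyi equations were not needed, and they follow. By (3.7), $[\nabla_{\bar w},\nabla_x-\phi]=0$. For a single triplet, this relation and its $SU(2)_R$ rotations are (1.1).

The basis $\psi_j$ is not orthonormal, but no information is lost. Suppose an invertible bundle map $s$ intertwines $(\nabla,\phi)$ for two systems. Then $s^\dagger s$ is covariantly constant and commutes with $\phi$, so $s(s^\dagger s)^{-1/2}$ is a unitary intertwiner. Hence (1.5) fixes the Berry connection up to ordinary gauge transformations. In particular, two invariant Kähler metrics with the same equivariant Kähler class give the same Berry phases.

#### What the Berry Phase Remembers

There is a converse. *Two targets with an action of $T$ have pairs $(\nabla,\phi)$ related by an $SU(2)_R$-equivariant unitary gauge transformation if and only if there are homogeneous bases of their equivariant cohomologies in which $D$ and $K$ agree.*

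By (3.6), $\psi_j=Pe^{\mu(x)}a_j(w)$ and $\tilde\psi_j=PW^{-1}e^{-\mu(x)}a_j(-\bar w)$. Moving the $SU(2)_R$ generators through $P$ gives
$$J_0\psi=\psi D,\qquad J_+\psi=\psi K(w),\qquad J_-\tilde\psi=-\tilde\psi K(-\bar w)\,.\tag{3.8}$$
If $D$ and $K$ agree for two targets, so does $g$. Identifying the bases $\psi_j$ then intertwines $\nabla$, $\phi$ and all three generators. The unitary part of this map does the same.

Conversely, let $s$ be the matrix of an equivariant gauge equivalence in these bases. By (3.7), it is holomorphic in $w$ and independent of $x$. Since it commutes with $J_0$, each entry $s_{ij}$ is a homogeneous polynomial of degree $(D_j-D_i')/2$. The same applies to its inverse, so $s$ is a homogeneous change of basis. Since it commutes with $J_+$, we have $sK=K's$, as required.

### 3.2 Back to the Fixed Points

We now reduce the factorization to a finite linear system. Assume that $\alpha(w)\neq0$ for every weight $\alpha$ of the normal bundle of $M^T$. Let $R(\eta):\mathbf C^b\to H^*(M^T)$ be the polynomial matrix that restricts the classes $a_j(\eta)$ to the fixed set. It is invertible away from the hyperplanes $\alpha(\eta)=0$.

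On $M^T$, the differential $d_\eta$ reduces to $d$ and $\mu$ is locally constant. A ground state therefore defines a polynomial of degree at most $n$,
$$\chi(\zeta)=\big[\,(e^{-\zeta\Lambda}\psi)|_{M^T}\big]\in H^*(M^T)\,.$$

*This identifies the ground states with the polynomials $\chi$ of degree at most $n$ that satisfy two conditions:*

1. *$v(\zeta)\equiv R(\eta(\zeta))^{-1}e^{-\mu(x-\zeta\bar w)}\chi(\zeta)$ has no poles at finite $\zeta$.*
2. *$\zeta^he^{\omega/\zeta}\chi(\zeta)$ has a finite limit $\chi^{\rm top}$ as $\zeta\to\infty$.*

Here $h$ is still the form degree minus $n$.

For a ground state, the first condition holds because $v=c(\zeta)\psi$. The second follows by restricting (3.5) to $M^T$.

In the other direction, suppose that $\chi$ obeys both conditions. The definitions of $G$ and $R$ give
$$R(\tilde\eta)\,G(\zeta)\,v(\zeta)=e^{\mu(x+w/\zeta)}\,\zeta^he^{\omega/\zeta}\chi(\zeta)\,.\tag{3.9}$$
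Since $R(-\bar w)$ is invertible, $Gv$ is bounded at infinity. Then $G_+^{-1}v=G_-^{-1}Gv$ is entire and bounded, and so equals the constant $v(0)$. Thus $\chi$ comes from the unique ground state $\sum_j\psi_jv_j(0)$.

Because $\chi(0)=e^{\mu(x)}R(w)v(0)$, the value $\chi(0)$ is free and determines $\chi$. Define $X$ by $\chi^{\rm top}=X\chi(0)$. Taking $\zeta\to\infty$ in (3.9), we obtain
$$\hat g\equiv R(-\bar w)\,g\,R(w)^{-1}=e^{\mu(x)}Xe^{\mu(x)}\,.\tag{3.10}$$
The bases $\hat\psi=\psi R(w)^{-1}$ and $\tilde\psi R(-\bar w)^{-1}$ also satisfy (3.7). So (1.5) holds in the basis $\hat\psi$, with $\hat g$ in place of $g$.

Both conditions are finite sets of linear equations on the coefficients of $\chi$. The first sets to zero the principal parts of $v$ at the roots
$$\zeta_\pm=\frac{\alpha(x)\pm|\alpha(\vec B)|}{\alpha(\bar w)}$$
of the quadratics $\alpha(\eta(\zeta))$. By Cramer's rule, for generic masses $X$ is a rational function of the masses, these roots, and the values of $e^{\mu(x-\zeta_\pm\bar w)}$ on the components of $M^T$. This is the sense in which $g$ is elementary for every target.

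#### Derivation of the Graph Rules

For isolated fixed points, the second condition says only that $\deg\chi_p\le n$. For a GKM manifold, the image of $H_T^*(M)$ under restriction consists of the collections of polynomials $(y_p)$ such that $y_p-y_q$ is divisible by $\alpha_\gamma$ for each edge $\gamma:p\to q$ [10].

Take $\vec B$ generic, and let $\zeta_*$ be a root of $\alpha(\eta(\zeta))$. It is a simple root, and only weights proportional to $\alpha$ vanish there. The corresponding edges share no vertices. Near $\eta(\zeta_*)$, the matrix $R$ is therefore a block diagonal matrix multiplied on the right by an invertible one. There is a block $\left(\begin{smallmatrix}1&0\\1&\alpha\end{smallmatrix}\right)$ for each of these edges, and a $1$ for each remaining vertex.

The first condition at $\zeta_*$ thus says that $e^{-\mu(x-\zeta_*\bar w)}\chi(\zeta_*)$ takes the same value at the two ends of each such edge. The two roots belong to the two orientations of the edge, and at the root $\zeta_\gamma$ we have
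$$(\mu_p-\mu_q)(x-\zeta_\gamma\bar w)=-\ell_\gamma m_\gamma\,.$$
This gives (2.2), and (3.10) is (2.3).

For the inner products, let $\sigma=(-1)^{k(k+1)/2}$ on $k$-forms. On a primitive $k$-form $\beta$,
$$W\frac{L^j}{j!}\beta=(-1)^j\frac{L^{n-k-j}}{(n-k-j)!}\beta\,.$$
Weil's formula for the Hodge star [15, Prop. 1.2.31] then reads $\star=CW\sigma$. Hence, for any target,
$$\langle\psi'|\psi\rangle=\int_M\overline{\sigma C^{-1}e^{-\mu(x)}\psi'}\wedge e^{\mu(x)}W\psi\,.\tag{3.11}$$
For ground states, both factors are $d_{-\bar w}$-closed. For the first, this is because conjugation turns $d_w$ into $d_{\bar w}$, and $\sigma$ reverses the relative sign of $d$ and $\iota$. Applying (3.3) with $\eta=-\bar w$ gives (2.4).

## 4. Examples

### 4.1 A Single Triplet of Masses

The setting of [4] is $\vec B=\xi\,\vec r$, with $\xi\in\mathfrak t$ fixed and $\vec r\in\mathbf R^3$. By $SU(2)_R$ symmetry it is enough to work on the axis $w=0$, $x=r\xi$. Here the answer for any target can be written in terms of the Duistermaat–Heckman integrals
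$$Z_{ij}=\int_Ma_i\wedge a_j\wedge e^{\Omega}\,\Big|_{\eta=2x}\,.$$
Let the subscript $k$ label the classes of degree $k$, and let $<$ label those of lower degree. Define
$$Z^{(k)}=Z_{kk}-Z_{k<}(Z_{<<})^{-1}Z_{<k}\,.$$
On the axis, $H$ preserves form degree. We claim that, on the ground states of degree $k$,
$$\langle C\psi_i|\psi_j\rangle=(-1)^{k(k+1)/2}Z^{(k)}_{ij},\qquad\phi=\tfrac12\,(Z^{(k)})^{-1}\partial_rZ^{(k)}\,.\tag{4.1}$$

When $w=0$, acting on (3.4) with $\lambda^h$, for $\lambda>0$, shows that $c_{ij}(\zeta)=\zeta^{(D_j-D_i)/2}c_{ij}(1)$. Since $c$ is entire and $c(0)=1$, the matrix $c(1)$ is block upper triangular with identity blocks on the diagonal.

The operator $\Lambda$ is symmetric under the pairing $\int\beta\wedge\beta'$. Using (3.5) at $\zeta=1$, we find
$$\big(c(1)^\dagger Z\,c(1)\big)_{ij}=\int_M\overline{e^{-\Lambda}\psi_i}\wedge e^{\Lambda}W\psi_j=\int_M\overline{\psi_i}\wedge W\psi_j\,.$$
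By (3.11), this matrix is block diagonal, with invertible blocks $(-1)^{k(k+1)/2}\langle C\psi_i|\psi_j\rangle$. Gaussian elimination then shows that $Z_{<<}$ is invertible and that the blocks are the $Z^{(k)}$. This is the first formula in (4.1). The second follows by differentiating and using (3.7).

The angular components of the connection are also determined. The covariant derivative along a rotation is $J_+-PLP$ or $J_--P\Lambda P$. On the axis, (3.7) and (3.8) show that $PLP=K(0)$, the ordinary cup product with $[\omega]$. The profile functions of the monopole are the matrix elements of this operator in an orthonormal basis.

### 4.2 The $\mathbf{CP}^N$ Sigma-Model

Let a line in $\mathbf{CP}^N$ have area $2\pi\ell$. Take $\xi_0>\cdots>\xi_N$ with $\sum_p\xi_p=0$. The fixed point $p$ has $\mu_p=\ell\xi_p$ and weights $\xi_p-\xi_q$.

We use the basis $a_k=\Omega^k$, with $k=0,\ldots,N$. Setting $y_p=2r\xi_p$, localization gives
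$$Z_{ij}=(2\pi)^N\sum_p\frac{(\ell y_p)^{i+j}\,e^{\ell y_p}}{\prod_{q\neq p}(y_p-y_q)}\,.$$
By the Cauchy–Binet formula, the leading $k\times k$ minor of $Z$ is $(-1)^{k(k-1)/2}(2\pi)^{Nk}\ell^{k(k-1)}\tau_k$, where
$$\tau_k=\sum_{\substack{S\subset\{0,\ldots,N\}\\|S|=k}}\frac{\exp\left(\ell\sum_{p\in S}y_p\right)}{\prod_{p\in S,\,q\notin S}(y_p-y_q)}\,.$$
Since $C=1$ on the ground states, (4.1) gives $\|\psi_k\|^2=(2\pi)^N\ell^{2k}\tau_{k+1}/\tau_k$. The Higgs eigenvalues $\phi_k$, and the profiles $f_k=\|\psi_k\|/\|\psi_{k-1}\|$, are
$$\phi_k=\tfrac12\,\partial_r\log\frac{\tau_{k+1}}{\tau_k},\qquad f_k=\ell\,\frac{\sqrt{\tau_{k+1}\tau_{k-1}}}{\tau_k}\,.\tag{4.2}$$
For $N=1$ and $\xi_0-\xi_1=1$, we recover the profile $f_1=\ell r/\sinh\ell r$ of [4]. In general, (4.2) is the Toda form of the spherically symmetric $SU(N+1)$ monopoles of Bais, Weldon and Wilkinson [18].

At large $r$, the subset $S=\{0,\ldots,k-1\}$ dominates, and $\tau_k\propto r^{-k(N+1-k)}e^{2\ell r(\xi_0+\cdots+\xi_{k-1})}$. Up to exponentially small terms,
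$$\phi_k=\ell\xi_k-\frac{N-2k}{2r}\,.$$
The magnetic charge matrix is therefore ${\rm diag}(N,N-2,\ldots,-N)$. Its coefficients along the simple coroots are
$$n_k=k(N+1-k),\qquad k=1,\ldots,N\,.$$

The charge proposed in [4,5] was $(1,\ldots,1)$, which corresponds to ${\rm diag}(1,0,\ldots,0,-1)$. The Berry connection is indeed BPS, as conjectured there, but the two charges agree only for $N=1$. For $\mathbf{CP}^2$ the charge is $(2,2)$. The non-spherical configurations obtained by turning on further masses are given by (2.5), applied to the complete graph.

### 4.3 Exceptional Monopoles

The factorization also tells us when the gauge group is smaller than $U(b)$. *If $D$ and every $K(\eta)$ lie in the Lie algebra of a reductive algebraic subgroup $\mathcal G\subset GL(b,\mathbf C)$, then so do $A$ and $\phi$.*

Such a subgroup is the stabilizer of a vector $t$ in some representation of $GL(b,\mathbf C)$ [19]. Since $G(\zeta)\in\mathcal G$, we have $G_-^{-1}t=G_+^{-1}t$. This vector is holomorphic on the whole sphere, so it equals its value $t$ at $\zeta=0$. Hence $g\in\mathcal G$, and the claim follows from (1.5).

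Let $M$ be the projectivized orbit of the highest weight vector in a minuscule representation $V$ of a simple group $\mathcal G$. Take $T$ to be a maximal torus, and restrict the moment map from that of the compact form of $\mathcal G$. The equivariant Schubert classes are labelled by the weights of $V$.

In this basis, the equivariant Chevalley formula says that $K(\eta)$ is a linear combination of $\eta$ and the sum of the simple lowering operators, both acting on $V$ (see, for example, [20]). The matrix $D$ is minus the sum of the positive coroots. So the Berry holonomy lies in $\mathcal G$ and, being unitary, in a compact form of it. For any masses, the 27 ground states on the Cayley plane mix through $E_6$, and the 56 ground states on the Freudenthal variety mix through $E_7$. In both cases (2.5) gives the connection explicitly.

Our derivation used compactness of $M$ to ensure a gap and a fixed number of ground states. It would be interesting to extend it to non-compact targets, where one expects Dirac singularities. It is also natural to ask about two-dimensional sigma-models on a circle, whose Berry connections are periodic monopoles related to quantum cohomology [8]. We do not know whether they admit a solution as explicit as (2.5).
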